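\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\E_\theta}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}

\begin{document}

\title[Partially observed Hawkes processes in all regimes]{Central limit theorems in all regimes and a sharp threshold for a partially observed system of Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

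\begin{abstract}
Among $N$ Hawkes processes interacting along a Bernoulli($p$) graph, $K$ are observed up to time $t$. The baseline rate and the kernel are unknown, and $p$ is to be estimated. In the subcritical case, we prove a central limit theorem which requires no error term to dominate the others and which allows a faster rate than the known ones. We also obtain central limit theorems in the critical and supercritical cases, for general kernels. Finally we prove lower bounds. For bounded kernels, $p$ can be estimated consistently if and only if $\sqrt K\,m_t/N\to\infty$, where $m_t$ is the mean-field number of actions per individual.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $p\in(0,1)$, $\mu>0$ and a measurable function $\phi:[0,\infty)\to[0,\infty)$ be unknown. Take independent Poisson measures $\Pi^1,\dots,\Pi^N$ on $[0,\infty)^2$ with intensity $ds\,dz$ and, independently, an array $\theta=(\theta_{ij})_{i,j\le N}$ of i.i.d.\ Bernoulli($p$) variables. The counting processes $Z^1,\dots,Z^N$ solve
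\begin{equation}\label{sys}
Z^i_t=\int_0^t\!\!\int_0^\infty \un_{\{z\le\lambda^i_s\}}\Pi^i(ds,dz),\qquad
\lambda^i_t=\mu+\frac1N\sum_{j=1}^N\theta_{ij}\int_0^{t-}\phi(t-s)\,dZ^j_s .
\end{equation}
This system is well posed, see \cite[Proposition 1]{DF}. One thinks of $Z^i$ as counting the actions of individual $i$, who is influenced by $j$ when $\theta_{ij}=1$. Only $Z^1,\dots,Z^K$ are observed, and we put $\bar Z_t=K^{-1}\sum_{i\le K}Z^i_t$. All limits are taken along an arbitrary sequence $(N,K,t)$ such that $K\le N$, $K\to\infty$ and $t\to\infty$.

\subsection{Motivations and main goals}
Estimators of $p$ were built by Delattre and Fournier \cite{DF} for $K=N$, and by Liu \cite{L1} for $K\le N$. Liu \cite{L2} then studied their fluctuations, and the subcritical part of that work was revised by Liu, Xu and Zhang \cite{LXZ}. These papers leave four questions open.

$\bullet$ In the subcritical case the error has three terms, and the limit law is known only when one of them dominates.

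$\bullet$ In the supercritical case it is known only for $\phi(s)=e^{-bs}$, and only in one of the two regimes.

$\bullet$ The critical case is not treated.

$\bullet$ Optimality is discussed only on toy models.

We answer the first three. For the fourth, we find the exact threshold for consistency, and the optimal order of the error in a range of parameters.

\subsection{Assumptions}
Set $\Lambda=\int_0^\infty\phi$. Our standing assumption is
\begin{equation}\tag{$B$}
\Lambda\in(0,\infty),\qquad \int_0^\infty\phi^2<\infty,\qquad\text{and}\quad\int_0^\infty s\phi(s)ds<\infty\ \text{ if }\Lambda p=1 .
\end{equation}
As in \cite{L2}, $H(q)$ means that moreover $\Lambda p<1$ and $\int_0^\infty s^q\phi(s)ds<\infty$. We exclude $p=1$ because all the estimators below are at most $1$, so they cannot have a nondegenerate centred Gaussian limit there.

Let $m$ solve $m_t=\mu t+p\int_0^t\phi(t-s)m_sds$. By the renewal theorem \cite[Chapter XI]{F}, in the cases $\Lambda p<1$, $\Lambda p=1$ and $\Lambda p>1$ respectively,
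\begin{equation}\label{mt}
m_t\sim\frac{\mu t}{1-\Lambda p},\qquad m_t\sim\frac{\mu t^2}{2p\int_0^\infty s\phi(s)ds},\qquad
m_t\sim\frac{\mu e^{\alpha_0t}}{\alpha_0^2\,p\int_0^\infty se^{-\alpha_0s}\phi(s)ds},
\end{equation}
where $\alpha_0>0$ is defined by $p\int_0^\infty e^{-\alpha_0s}\phi(s)ds=1$.

\subsection{The result in the subcritical case}
We use the estimator of \cite{L1,L2}, but leave its block length $\Delta$ free, subject to $t/(2\Delta)\in\mathbb N^*$. Put
\begin{gather*}
\e=\frac{\bar Z_{2t}-\bar Z_t}t,\qquad \cV=\frac NK\sum_{i=1}^K\Big(\frac{Z^i_{2t}-Z^i_t}t-\e\Big)^2-\frac Nt\e,\\
\mathcal Z_\Delta=\frac Nt\sum_{a=t/\Delta+1}^{2t/\Delta}\big(\bar Z_{a\Delta}-\bar Z_{(a-1)\Delta}-\Delta\e\big)^2,\qquad
\cX=2\mathcal Z_{2\Delta}-\mathcal Z_\Delta-\frac{N-K}K\e .
\end{gather*}
The estimator is $\hat p=\Phi(\e,\cV,\cX)$, where
$$
\Phi(x_1,x_2,x_3)=\frac{x_1^2(1-\sqrt{x_1/x_3})^2}{x_2+x_1^2(1-\sqrt{x_1/x_3})^2}\ \text{ on }(0,\infty)^3,\qquad\Phi=0\text{ elsewhere.}
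$$

\begin{theorem}\label{sub}
Assume $H(q)$ for some $q\ge1$. Set $\gamma=K/N$, which need not converge, and
$$
r=\frac1{\sqrt K}+\frac N{t\sqrt K}+\frac NK\sqrt{\frac\Delta t}.
$$
If $r\to0$ and $\Delta^{-q}+N\Delta t^{-2q}=O(r)$, then $(\hat p-p)/\varsigma\tod\cN(0,1)$, where
$$
\varsigma^2=\frac2K\Big[p(1-p)+\frac{(1-\Lambda p)N}{\mu\Lambda^2t}\Big]^2
+\frac{10N^2\Delta}{K^2t}\frac{(1-p)^2}{\Lambda^2}\Big[(1-\gamma)(1-\Lambda p)^3+\gamma(1-\Lambda p)\Big]^2 .
$$
\end{theorem}

If $q\ge3/2$ and $r\to0$, then $N\Delta t^{-2q}\le Nt^{-2}\le r^2$, so only the condition $\Delta^{-q}=O(r)$ remains. It holds for the choice $\Delta\sim t^{4/(q+1)}/2$, $q>3$, made in \cite{L2,LXZ}. Theorem \ref{sub} thus covers the three regimes of \cite[Theorem 1.1]{L2} and \cite[Theorem 2.1]{LXZ} and all the intermediate ones. Their condition $Ne^{-cK}\to0$ is not needed. Balancing $\Delta^{-q}$ with the last term of $r$ gives a faster rate.

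\begin{cor}\label{fast}
Assume $H(q)$ for some $q\ge3/2$, $t\sqrt K/N\to\infty$ and $K^2t/N^2\to\infty$. If $\Delta\asymp(K^2t/N^2)^{1/(2q+1)}$, then $(\hat p-p)/\varsigma\tod\cN(0,1)$ and
$$
\varsigma\asymp\frac1{\sqrt K}+\frac N{t\sqrt K}+\Big(\frac{N^2}{K^2t}\Big)^{q/(2q+1)} .
$$
\end{cor}

For example, when $q=4$ and $K=N=t$, the rate $N^{-1/10}$ of \cite{L2,LXZ} becomes $N^{-4/9}$. To get confidence intervals, replace $(p,\mu,\Lambda)$ in $\varsigma$ by the consistent estimators $\hat p$, $\hat\mu=\e\sqrt{\e/\cX}$ and $(1-\hat\mu/\e)/\hat p$.

\begin{remark}
When $N/(t\sqrt K)$ dominates, our variance agrees with that of \cite{LXZ}. In the two other regimes, the variances printed in \cite{L2} and \cite{LXZ} differ from each other and from ours: \cite{LXZ} has the factors $1$ and $6$ where we find $2$ and $10$. Our constants are easy to trace. For independent standard Gaussians $x,y$, the variance of $x^2$ is $2$. The variance of $2(x+y)^2-x^2-y^2$ is $20$, and $\cX$ contains $t/(2\Delta)$ terms of this form.
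\end{remark}

\subsection{The result in the critical and supercritical cases}
For $x\ge0$, put
$$
\cU(x)=\frac{N}{(\bar Z_t-xt)^2}\Big[\frac1K\sum_{i=1}^K(Z^i_t-\bar Z_t)^2-\bar Z_t\Big],\qquad
\cP(x)=\frac{\un_{\{\cU(x)\ge0\}}}{1+\cU(x)},
$$
with $\cU(x)=0$ if $\bar Z_t=xt$. The supercritical estimator of \cite{DF,L1,L2} is $\cP(0)$. Since all intensities start from $\mu$, the very first actions also give an estimator of $\mu$, and we set
$$
\check\mu=\sqrt K\,\bar Z_{1/\sqrt K},\qquad \check p=\cP(\check\mu).
$$
Computing $\check p$ requires no tuning and no knowledge of the sign of $\Lambda p-1$.

\begin{theorem}\label{sup}
Assume $(B)$ and $\sqrt K\,m_t/N\to\infty$. Set
$$
\varsigma'=\sqrt{\frac2K}\Big[p(1-p)+\frac{p^2Nm_t}{(m_t-\mu t)^2}\Big].
$$

(i) Whatever the value of $\Lambda p$, we have $\check p-p=O_P(K^{-1/4}+N/(\sqrt Km_t))$. In particular $\check p$ is consistent.

(ii) If $\Lambda p\ge1$, or if $\Lambda p<1$ and $K^{1/4}t=o(N)$, then $(\check p-p)/\varsigma'\tod\cN(0,1)$.

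(iii) If $\Lambda p>1$, then also $(\cP(0)-p)/\varsigma'\tod\cN(0,1)$.
\end{theorem}

For $\phi(s)=e^{-bs}$ and $N/m_t\to\infty$, point (iii) and \eqref{mt} give back \cite[Theorem 1.4]{L2}. Point (i) is new even in the subcritical case, where it removes the condition $K^2t/N^2\to\infty$. For instance, it applies when $K=N^{1/2}$ and $t=N^{9/10}$, where the error bound of \cite{L1} diverges.

\subsection{Lower bounds}
Fix $\mu>0$ and a bounded integrable function $\kappa\ge0$ with $\int\kappa>0$. If $\int\kappa=1$, assume also $\int s\kappa(s)ds<\infty$. For $p\in(0,1]$, let $\PP_p$ be the law of \eqref{sys} with $\phi=\kappa/p$. All these models have the same $m_t$. The estimators below are allowed to depend on $\mu$ and $\kappa$.

\begin{theorem}\label{low}
(i) Suppose that $\liminf\sqrt K\,m_t/N<\infty$. Then no estimator based on $(Z^i_s)_{i\le K,s\le t}$ is consistent under $\PP_p$ for all $p$ in a nonempty open subinterval of $(0,1)$.

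(ii) Suppose that $\sqrt N\le m_t=O(N)$ and fix $p'\in(0,1)$. There is $c>0$ such that, with $p=p'(1-c\sqrt N/m_t)$, every estimator $\tilde p$ based on $(Z^i_s)_{i\le N,s\le t}$ satisfies
$$
\liminf\ \max_{x\in\{p,p'\}}\PP_x\Big(|\tilde p-x|\ge\frac{p'-p}2\Big)\ge\frac13 .
$$
\end{theorem}

By Theorems \ref{sup}-(i) and \ref{low}-(i), the condition $\sqrt K\,m_t/N\to\infty$ is necessary and sufficient for consistent estimation, in all three cases. When $K\asymp N$ and $\sqrt N\ll m_t=O(N)$, the order $\sqrt N/m_t$ of point (ii) is that of Theorem \ref{sup} if $\Lambda p\ge1$. It is also that of Corollary \ref{fast} if $t\le N^{(2q+1)/(2q+2)}$. Outside this range we do not prove that our rates are optimal.

\subsection{References and related works}
The processes go back to Hawkes \cite{H}, and the model \eqref{sys} to \cite{DF}. The closest works are \cite{L2,LXZ}. A separate paper on the supercritical case is announced in \cite{LXZ}; we have not seen it. When $K=N$ and $\Lambda p\ge1$, the value of $\varsigma'$ is the one predicted by the Gaussian toy model of \cite[Section 2.3]{DF}. Chevallier, L\"ocherbach and Ost \cite{CLO} estimate $p$ for binary chains. Lower bounds for a different problem, the recovery of a sparse Hawkes network, are given in \cite{LB}.

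Several tools are borrowed. The resolvent formula \eqref{res} is of the type used in \cite{BDHM,DF}, and the Perron--Frobenius analysis through $A^2$ comes from \cite{DF}. The coupling with independent Poisson processes is that of \cite{DFH}. We tune it to the spectral radius of the graph, which makes it valid uniformly in time. The statistic $2\mathcal Z_{2\Delta}-\mathcal Z_\Delta$ is a block version of the flat-top spectral estimator of \cite{PR}, and our choice of $\Delta$ is the usual balance between bias and variance. The last steps of the lower bounds are standard testing arguments \cite[Chapter 2]{T}.

\subsection{Plan of the paper}
Section \ref{s2} contains the preliminaries. Section \ref{s3} gives a limit theorem for the empirical variance, common to the three cases. The statistic $\cX$ is studied in Section \ref{s4}. Theorems \ref{sub}, \ref{sup} and \ref{low} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}. Two renewal estimates are checked in the appendix.

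\subsection{Important notation}
We write $\Et$ for the expectation given $\theta$, and $\|\cdot\|_k$ for the associated $L^k$ norm. The Euclidean norm and scalar product are $|\cdot|$ and $(\cdot,\cdot)$, and $|||\cdot|||$ is the operator norm. Constants $C,c>0$ do not depend on $N,K,t,\Delta,\theta$, and $N$ is always large enough. For a $\theta$-measurable $x>0$, $X=O_P(x)$ means that $X/x$ is tight, and $X=o_P(x)$ that $X/x\to0$ in probability. Bounds on intensities hold for almost every time. We put $\phi=0$ on $(-\infty,0)$.

\section{Preliminaries}\label{s2}

We assume $(B)$ throughout.

\subsection{The random matrix}
Let $\un_K\in\mathbb R^N$ be the indicator of $\{1,\dots,K\}$, let $I_K=\mathrm{diag}(\un_K)$, and let $P_K=I_K-K^{-1}\un_K\un_K^T$. The matrix $P_K$ is an orthogonal projection and $P_K\un_N=0$. Put $A=\theta/N$ and $B=A-pN^{-1}\un_N\un_N^T$. For deterministic vectors $x,y$,
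\begin{equation}\label{bil}
\E[(x,By)^2]\le|x|^2|y|^2/N^2 .
\end{equation}
For a large universal constant $C_0$, let $\Omega_N$ be the event on which
$$
\max_{i,j}|N(A^2)_{ij}-p^2|\le N^{-1/4},\qquad |||B|||\le C_0N^{-1/2},\qquad|(\un_N,B\un_N)|\le N^{1/4}.
$$
We denote by $\rho\le1$ the spectral radius of $A$.

\begin{lemma}\label{mat}
We have $\PP(\Omega_N^c)\le Ce^{-c\sqrt N}$. On $\Omega_N$, $|\rho-p|\le CN^{-3/4}$ and, for all $n\ge1$ and all $i,j$,
$$
|(A^n\un_N)_i-\rho^n|\le\frac{C\rho^n}{N^{1/4}},\qquad(A^n)_{ij}\le\frac{C\rho^n}N,\qquad|A^n\un_N-\rho^n\un_N|\le C\rho^n .
$$
\end{lemma}

\begin{proof}
Up to two terms, $N^2(A^2)_{ij}$ is a sum of independent Bernoulli($p^2$) variables. So Hoeffding's inequality handles the first and third conditions. For the second, an $N\times N$ matrix with independent centred entries bounded by $1$ has norm at most $C_0\sqrt N$ with probability at least $1-2e^{-N}$, see \cite[Theorem 4.4.5]{V}.

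On $\Omega_N$, let $V$ be the Perron--Frobenius eigenvector of $A$, normalised by $(\un_N,V)=N$. Then $\rho^2V_i=(A^2V)_i=p^2+O(N^{-1/4})$. Averaging over $i$ gives $\rho^2=p^2+O(N^{-1/4})$, so $V_i=1+O(N^{-1/4})$. Next, $\rho(V-\un_N)=P_NAV=P_NBV$, so $|V-\un_N|\le C$. Hence $\rho-p=N^{-1}(\un_N,BV)=O(N^{-3/4})$.

The first bound follows by applying $A^n$ to $V/\max V\le\un_N\le V/\min V$. The second follows from $(A^n)_{ij}\le N^{-1}(A^{n-1}\un_N)_i$. It implies $|||A^n|||\le C\rho^n$, and the third follows from $A^n\un_N-\rho^n\un_N=(A^n-\rho^nI)(\un_N-V)$.
\end{proof}

From now on we work on $\Omega_N$, unless stated otherwise.

\subsection{The intensities}
For $x>0$, put $\psi_x=\sum_{n\ge1}x^n\phi^{*n}$ and $R_x(s)=1+\int_0^s\psi_x$. The derivative of $m$ is $\dot m=\mu R_p$. We shall mostly use its $\theta$-measurable analogue
$$
\dot h_s=\mu R_\rho(s),\qquad h_t=\int_0^t\dot h_sds .
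$$
The next lemma is proved in the appendix.

\begin{lemma}\label{ren}
(i) For all $x\in(0,1]$ and $s\ge0$, $\int_0^s\psi_x(s-u)^2R_x(u)du\le CR_x(s)^2$.

(ii) Uniformly on $\Omega_N$, we have $\dot h_s/\dot m_s\to1$. The convergence is uniform in $s\ge0$ if $\Lambda p<1$, and in $s\le N^{2/3}$ otherwise. If $\Lambda p\ge1$ and $t\ge N^{2/3}$, then $\min(h_t,m_t)\ge cN^{2/3}t$.
\end{lemma}

The martingales $M^i_t=Z^i_t-\int_0^t\lambda^i_sds$ never jump simultaneously. Writing $dZ=\lambda\,ds+dM$ in \eqref{sys} and solving the resulting linear Volterra equation, we get
\begin{equation}\label{res}
\lambda_s=\mu\un_N+\mu\int_0^s\Psi(u)\un_Ndu+\int_0^{s-}\Psi(s-u)\,dM_u,\qquad\Psi=\sum_{n\ge1}\phi^{*n}A^n .
\end{equation}
By Lemma \ref{mat}, $0\le\Psi_{ij}\le C\psi_\rho/N$.

For a $\theta$-measurable function $f(j,s)$, set $I_1(f)=\sum_j\int f(j,s)dM^j_s$ and $\int f\,dZ=\sum_j\int f(j,s)dZ^j_s$. The Burkholder--Rosenthal inequality states that, for $k\ge2$,
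\begin{equation}\label{ros}
\|I_1(f)\|_k\le C_k\Big\|\sum_j\int f(j,s)^2\lambda^j_sds\Big\|_{k/2}^{1/2}+C_k\sup|f| .
\end{equation}

\begin{lemma}\label{int}
For all $i$ and $s$,
$$
|\Et\lambda^i_s-\dot h_s|\le\frac{C\dot h_s}{N^{1/4}},\qquad|\Et\lambda_s-\dot h_s\un_N|\le C\dot h_s,\qquad\|\lambda^i_s-\Et\lambda^i_s\|_2\le\frac{C\dot h_s}{\sqrt N}.
$$
If $\phi$ is bounded, the last bound holds in every $L^k$, with a constant $C_k$.
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{res} and Lemma \ref{mat}. The conditional variance of $\lambda^i_s$ is
$$
\sum_j\int_0^s\Psi_{ij}(s-u)^2\,\Et\lambda^j_u\,du\le\frac CN\int_0^s\psi_\rho(s-u)^2R_\rho(u)du,
$$
and Lemma \ref{ren}-(i) applies. If $\phi$ is bounded, then $\psi_\rho=\rho\phi+\rho\phi*\psi_\rho\le CR_\rho$. So the bound in $L^{k/2}$, Minkowski's inequality and \eqref{ros} give the bound in $L^k$.
\end{proof}

\subsection{Some auxiliary processes}
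Let $\tilde Z^i_t=\int_0^t\int_0^\infty\un_{\{z\le\dot h_s\}}\Pi^i(ds,dz)$ and $\tilde M^i=\tilde Z^i-h$. Given $\theta$, the $\tilde Z^i$ are independent Poisson processes.

Fix a horizon $T$, and equip $E=\{1,\dots,N\}\times[0,T]$ with the measure $\nu$, product of the counting measure and of $\dot h_sds$. We write $|\cdot|_\nu$ for the norms of $L^2(\nu)$ and $L^2(\nu\otimes\nu)$. For a bounded, symmetric and $\theta$-measurable function $F$ on $E^2$, put
$$
I_2(F)=2\sum_{j,k}\int_0^T\!\!\int_0^{s-}F(j,s;k,u)\,dM^k_u\,dM^j_s,\qquad|F|_*^2=\int_E\sup_{y}F(x;y)^2\,\nu(dx).
$$
Integration by parts gives
\begin{equation}\label{prod}
I_1(f)I_1(g)=I_2\big(\tfrac12(f\otimes g+g\otimes f)\big)+\int fg\,dZ .
\end{equation}
Define $\tilde I_1$ and $\tilde I_2$ in the same way with $\tilde M$. Given $\theta$, these are Poisson Wiener--It\^o integrals of orders $1$ and $2$, with variances $|f|_\nu^2$ and $2|F|_\nu^2$.

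\begin{lemma}\label{poi}
We have $\|I_1(f)-\tilde I_1(f)\|_2\le CN^{-1/8}|f|_\nu$ and
$$
\|I_2(F)-\tilde I_2(F)\|_2\le CN^{-1/8}(|F|_\nu+|F|_*).
$$
\end{lemma}

\begin{proof}
The martingales $M^j-\tilde M^j$ are orthogonal, with predictable brackets $\int|\lambda^j_s-\dot h_s|ds$. Moreover $\|\lambda^j_s-\dot h_s\|_2\le CN^{-1/4}\dot h_s$ by Lemma \ref{int}. This gives the first bound.

Let $H(j,s)$ and $\tilde H(j,s)$ be the inner integrals in $I_2(F)$ and $\tilde I_2(F)$. Then
$$
\tfrac12\big(I_2(F)-\tilde I_2(F)\big)=\sum_j\int H(j,s)\,d(M^j_s-\tilde M^j_s)+\sum_j\int(H-\tilde H)(j,s)\,d\tilde M^j_s .
$$
By \eqref{ros}, $\|H(x)\|_4^2\le C|F(x;\cdot)|_\nu^2+C\sup_yF(x;y)^2$. By Cauchy--Schwarz, the first sum thus has second moment at most
$$
CN^{-1/4}\int_E\|H(x)\|_4^2\,\nu(dx)\le CN^{-1/4}(|F|_\nu^2+|F|_*^2).
$$
By the first bound, the second sum has second moment at most $CN^{-1/4}|F|_\nu^2$.
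\end{proof}

We shall use the following fourth moment theorem of D\"obler, Vidotto and Zheng \cite[Corollary 1.8]{DVZ}.

\begin{theorem}\label{dvz}
Consider a sequence of random vectors in $\mathbb R^d$ whose coordinates are Poisson Wiener--It\^o integrals of fixed orders. If the covariance matrix tends to the identity and the fourth cumulant of each coordinate tends to $0$, then the vectors converge in law to $\cN(0,I_d)$.
\end{theorem}

\section{A limit theorem for the empirical variance}\label{s3}

Here $T\to\infty$, $0\le T_0\le T/2$ and $D=T-T_0$. No relation between $N$, $K$ and $T$ is assumed, and $\Lambda p$ is arbitrary. Put $\xi=Z_T-Z_{T_0}\in\mathbb R^N$ and
\begin{gather*}
\bar\xi=\frac1K\sum_{i\le K}\xi_i,\qquad S^2=\frac1K\sum_{i\le K}(\xi_i-\bar\xi)^2,\qquad\hat v=\frac{1-p}{pN}(\bar\xi-\mu D)^2,\\
\eta=h_T-h_{T_0},\qquad v=\frac{1-p}{pN}(\eta-\mu D)^2,\qquad\sigma^2=h_T+\frac{h_T^2}N .
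\end{gather*}
The function $\dot h$ is nondecreasing, and $\dot h_s\ge\mu(1+c)$ for $s$ larger than some constant. Hence
\begin{equation}\label{ord}
\eta\asymp\eta-\mu D\asymp h_T\to\infty,\qquad v+\eta\asymp\sigma^2,\qquad\sigma=o(h_T).
\end{equation}
Let $b=B\un_N$ and $F_3(j,s;k,u)=\un_{\{j=k\le K\}}\un_{\{s,u>T_0\}}$. We introduce
$$
G_1=\sqrt{\frac K2}\Big(\frac{N|P_Kb|^2}{Kp(1-p)}-1\Big),\quad
G_2=\frac{(P_Kb,\tilde M_T-\tilde M_{T_0})}{|P_Kb|\sqrt\eta},\quad
G_3=\frac{\tilde I_2(F_3)}{\sqrt{2K}\,\eta}.
$$

\begin{theorem}\label{var}
Assume $(B)$. Then $\bar\xi/\eta\to1$ in probability, $(G_1,G_2,G_3)\tod\cN(0,I_3)$, and there are deterministic sequences $a_1,a_2,a_3$ with $a_1^2+a_2^2+a_3^2=1$ such that
$$
G:=\sqrt{\frac K2}\,\frac{S^2-\bar\xi-\hat v}{v+\eta}=a_1G_1+a_2G_2+a_3G_3+o_P(1).
$$
In particular $G\tod\cN(0,1)$.
\end{theorem}

\begin{proof}
{\bf Step 1.} We first decompose $Z$. Put $Y_s=\int_0^s\phi(s-u)Z_udu$ and $\bar Y_s=N^{-1}(\un_N,Y_s)$. Integrating the intensity gives $Z_s=\mu s\un_N+AY_s+M_s$, that is,
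\begin{equation}\label{dec}
Z_s=(\mu s+p\bar Y_s)\un_N+\bar Y_sb+BP_NY_s+M_s .
\end{equation}
By Lemma \ref{int}, for $s\le T$ we have $\|Z^i_s\|_2+\|\bar Y_s\|_2\le Ch_T$ and $\|M^i_s\|_2^2\le Ch_T$. Also $|b|\le C_0$. Apply $P_N$ to \eqref{dec}. The finite quantity $z=\sup_{s\le T}\Et[|P_NZ_s|^2]^{1/2}$ then satisfies
$$
z\le Ch_T+C_0\Lambda N^{-1/2}z+C\sqrt{Nh_T}.
$$
So $z\le C\sqrt N\sigma$, whence
\begin{equation}\label{rem}
\sup_{s\le T}\Et[|BP_NY_s|^2]\le C\sigma^2 .
\end{equation}
Write $Y=Y_T-Y_{T_0}$, $M=M_T-M_{T_0}$, $y=\bar Y_T-\bar Y_{T_0}$ and $\Gamma=P_KBP_N$. Then
$$
P_K\xi=W+\Gamma Y,\qquad\text{where }W=yP_Kb+P_KM .
$$
Since $\E|P_Kb|^2\le K/N$, we have $|W|=O_P(\sqrt K\sigma)$. By \eqref{rem}, $|\Gamma Y|=O_P(\sigma)$.

\smallskip
{\bf Step 2.} Next we study $\bar\xi$. By Lemma \ref{int}, $\|\xi_i-\eta\|_2\le CN^{-1/4}\eta+C\sqrt\eta$, so $\bar\xi/\eta\to1$ and $\hat v/v\to1$ in probability. By \eqref{bil}, $K^{-1}(\un_K,b)=O_P((NK)^{-1/2})$. Averaging \eqref{dec} over $i\le K$ and using \eqref{rem}, we get $\bar\xi-\mu D=py+O_P(\sigma/\sqrt K)$. With \eqref{ord}, this shows that $y>0$ with probability tending to $1$ and that
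\begin{equation}\label{yv}
p(1-p)y^2/N=\hat v\,(1+o_P(K^{-1/2})).
\end{equation}

\smallskip
{\bf Step 3.} We now show that $(W,\Gamma Y)=O_P(\sigma^2)$. We have $Y=\int_0^T\omega(u)Z_udu$, where $\omega(u)=\phi(T-u)-\phi(T_0-u)$ satisfies $\int|\omega|\le2\Lambda$. Put
$$
\beta=\int_0^T\omega(u)\bar Y_udu=O_P(h_T),\qquad M'=\int_0^T\omega(u)M_udu=\int_0^T\varpi(s)dM_s,
$$
where $\varpi(s)=\int_s^T\omega$ is bounded by $2\Lambda$. By \eqref{dec}, \eqref{rem} and $|||\Gamma|||\le C_0N^{-1/2}$, the vector $\Gamma Y-\beta\Gamma b-\Gamma M'$ has norm $O_P(\sigma/\sqrt N)$. Hence
$$
(W,\Gamma Y)=y\beta\,(b,\Gamma b)+y\,(\Gamma^Tb,M')+\beta\,(M,\Gamma b)+(M,\Gamma M')+O_P(\sigma^2).
$$

For the first term, we drop the restriction to $\Omega_N$ and condition on $b$, that is, on the row sums of $\theta$. The rows remain independent, and each is uniform among the $0$--$1$ vectors with the given sum. So, for $x\perp\un_N$, the variables $(Bx)_i$ are conditionally independent and centred, with variance at most $|x|^2/N^2$. Taking $x=P_Nb$ gives $\E[(b,\Gamma b)^2\,|\,b]\le|b|^4/N^2$. The first term is therefore $O_P(h_T^2/N)$.

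Since $|\Gamma b|+|\Gamma^Tb|\le CN^{-1/2}$, the second and third terms are $O_P(h_T^{3/2}N^{-1/2})$, which is $O_P(\sigma^2)$.

The entries of $\Gamma$ are bounded by $4/N$. So \eqref{prod} writes the fourth term as
$$
I_2(F)+\sum_i\Gamma_{ii}\int_{T_0}^T\varpi\,dZ^i,\qquad\text{with }\sup|F|\le C/N .
$$
As $\nu(E)=Nh_T$, we have $|F|_\nu+|F|_*\le Ch_T$. By Lemma \ref{poi}, this term is $O_P(h_T)$.

\smallskip
{\bf Step 4.} We collect the main terms. By Steps 1 and 3, $KS^2=|P_K\xi|^2=|W|^2+O_P(\sigma^2)$. By \eqref{prod}, $|P_KM|^2=K\bar\xi+I_2(F_3)+O_P(h_T)$, where $|F_3|_\nu^2=K\eta^2$ and $|F_3|_*^2=K\eta$. Lemma \ref{poi} then gives
$$
KS^2=y^2|P_Kb|^2+2y|P_Kb|\sqrt\eta\,(G_2+o_P(1))+K\bar\xi+\sqrt{2K}\,\eta\,G_3+o_P(\sqrt K\sigma^2).
$$
The variables $\zeta_i=b_i\sqrt{N/(p(1-p))}$ are i.i.d.\ standardised binomials. Their moments are bounded, and $\mathrm{Var}(\zeta_1^2)\to2$. We have
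$$
G_1=\frac1{\sqrt{2K}}\sum_{i\le K}(\zeta_i^2-1)+O_P(K^{-1/2}),
$$
so $G_1\tod\cN(0,1)$ by Lyapunov's theorem. With \eqref{yv}, we find
$$
y^2|P_Kb|^2=K\hat v+\sqrt{2K}\,v\,(G_1+o_P(1)),\qquad y|P_Kb|=\sqrt{Kv}\,(1+o_P(1)).
$$
Therefore
$$
\sqrt{K/2}\,(S^2-\bar\xi-\hat v)=vG_1+\sqrt{2v\eta}\,G_2+\eta G_3+o_P(\sigma^2).
$$
Let $a_1$ be the ratio $v/(v+\eta)$ computed with $m$ in place of $h$, and let $a_3=1-a_1$ and $a_2=\sqrt{2a_1a_3}$. By Lemma \ref{ren}-(ii) and \eqref{ord}, $v/(v+\eta)-a_1\to0$ uniformly on $\Omega_N$. Indeed, either $\dot h\sim\dot m$ on $[0,T]$, or $\min(h_T,m_T)\ge cN^{4/3}$ and both ratios tend to $1$. This proves the expansion of $G$.

\smallskip
{\bf Step 5.} It remains to prove the joint convergence. Fix any sequence of arrays $\theta\in\Omega_N$ with $P_Kb\ne0$; this last condition has probability tending to $1$. Given $\theta$, the variables $G_2$ and $G_3$ are orthonormal. The fourth cumulant of $G_2$ is at most $1/\eta$. That of $G_3$ is $O(1/K)$, since $\sqrt KG_3$ is a sum of $K$ i.i.d.\ centred variables with bounded fourth moments. By Theorem \ref{dvz}, the conditional law of $(G_2,G_3)$ tends to $\cN(0,I_2)$.

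As the sequence was arbitrary, the conditional characteristic functions converge uniformly over such $\theta$. Since $G_1$ is $\theta$-measurable, the joint convergence follows.
\end{proof}

\section{The third estimator in the subcritical case}\label{s4}

We work under the assumptions of Theorem \ref{sub}. They imply that $\Delta\to\infty$ and $n:=t/\Delta\to\infty$. We take $T_0=t$ and $T=2t$, and we set $g=\Lambda p/(1-\Lambda p)$.

Fix $\rho_*\in(p,1/\Lambda)$ and put $\psi_*=\psi_{\rho_*}$ and $\vartheta(s)=\int_s^\infty\psi_*$. Since $\int s^q\phi^{*k}(s)ds\le Ck^q\Lambda^k$, we have $\int(1+s^q)\psi_*(s)ds<\infty$. So $\vartheta$ is integrable and $\vartheta(s)=o(s^{-q})$. Moreover $\Psi_{ij}\le C\psi_*/N$ and $\mu\le\dot h\le C$. Define
$$
Q=(I-\Lambda A)^{-1}=I+\int_0^\infty\Psi,\qquad\ell=Q\un_N,\qquad\bar\ell=\frac{(\un_K,\ell)}K,\qquad\bc=(c_j)_{j\le N}=Q^T\un_K .
$$
Then $|||Q|||$, $\ell_j$ and $c_j$ are bounded, $\sum_jc_j\le CK$ and $K\le|\bc|^2\le CK$. By \eqref{res},
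\begin{equation}\label{lin}
|\Et\lambda^j_s-\mu\ell_j|\le C\vartheta(s),\qquad\int f\,dZ-\Et\int f\,dZ=I_1(\mathcal Tf),
\end{equation}
where $\mathcal Tf(j,s)=f(j,s)+\sum_i\int_s^T\Psi_{ij}(u-s)f(i,u)du$. Young's inequality gives $|\mathcal Tf|_\nu\le C|f|_\nu$. In particular,
\begin{equation}\label{eps}
\e=\mu\bar\ell+O_P\big(\vartheta(t)+(Kt)^{-1/2}\big).
\end{equation}

\subsection{The limit of the third estimator}
The next lemma is close to estimates of \cite{L1}. We reprove it on $\Omega_N$, which does not involve $K$.

\begin{lemma}\label{lim}
We have $\bar\ell=1+g+O_P((NK)^{-1/2})$, $|\bc|^2=K[1-\gamma+\gamma(1+g)^2]+O(\sqrt K)$, and
$$
\frac N{K^2}\sum_jc_j^2\ell_j-\frac{N-K}K\bar\ell=(1+g)^3+O_P(1/K).
$$
\end{lemma}

\begin{proof}
Let $Q_0=I+gN^{-1}\un_N\un_N^T$. Then $Q-Q_0=\Lambda Q_0BQ$ has norm $O(N^{-1/2})$, and $Q-Q_0-\Lambda Q_0BQ_0$ has norm $O(1/N)$. By \eqref{bil}, $(x,(Q-Q_0)y)=O_P(|x||y|/N)$ for deterministic $x,y$.

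Write $\ell=(1+g)\un_N+\ell'$ and $\bc=\un_K+d$, with $d=g\gamma\un_N+d'$. The above shows that $|\ell'|\le C$, $|d'|\le C\sqrt\gamma$ and
$$
(\un_K,\ell')=O_P(\sqrt\gamma),\qquad(\un_K,d')=O_P(\gamma).
$$
The first two claims follow. We also have $|I_K\ell'|\le C|I_KQ_0b|+CN^{-1/2}=O_P(\sqrt\gamma)$, because $\E|I_Kb|^2\le\gamma$ and $(\un_N,b)=O_P(1)$. Expanding the products, we get
$$
\sum_{j\le K}d_j\ell_j=g(1+g)\gamma K+O_P(\gamma),\qquad\sum_{j\le N}d_j^2\ell_j=g^2(1+g)\gamma K+O_P(\gamma).
$$
For the second sum we used $(\un_N,\ell')=O_P(1)$, $(d',\ell)=(1+g)(d',\un_N)+(d',\ell')=O_P(\sqrt\gamma)$ and $\ell_j\le C$. The left-hand side of the last claim equals
$$
\bar\ell+\frac1{\gamma K}\Big(2\sum_{j\le K}d_j\ell_j+\sum_{j\le N}d_j^2\ell_j\Big),
$$
and the result follows.
\end{proof}

\subsection{The fluctuations of the third estimator}

\begin{prop}\label{third}
There is a random variable $G_4$ such that $(G_1,\dots,G_4)\tod\cN(0,I_4)$ and
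$$
\cX=\mu(1+g)^3+\sqrt{10}\,\frac NK\sqrt{\frac\Delta t}\,\mu(1+g)\big[1-\gamma+\gamma(1+g)^2\big]G_4+o_P(r).
$$
\end{prop}

\begin{proof}
For $a=1,\dots,n$, let $J_a=(t+(a-1)\Delta,t+a\Delta]$, and let $X_a$ be the number of actions of the $K$ observed individuals during $J_a$. Let $w$ be the $n\times n$ block diagonal matrix with blocks $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. If $\bar X$ is the average of the $X_a$, then
$$
2\mathcal Z_{2\Delta}-\mathcal Z_\Delta=\frac N{K^2t}\,\mathcal Q,\qquad\mathcal Q=\big(X-\bar X\un_n,\,w(X-\bar X\un_n)\big).
$$
An error $o_P(K\sqrt{t\Delta})$ on $\mathcal Q$ gives an error $o_P(r)$ on $\cX$.

\smallskip
{\bf Step 1.} We remove the centring. Let $\pi_j(du)=\un_{\{j\le K\}}\delta_0(du)+\sum_{i\le K}\Psi_{ij}(u)du$. This measure has mass $c_j$, and its density on $(0,\infty)$ is at most $C\gamma\psi_*$. For $s\in\mathbb R$, put
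$$
k_a(j,s)=\int\un_{J_a}(s+u)\,\pi_j(du).
$$
On $E$, we have $k_a=\mathcal T(\un_K\otimes\un_{J_a})$. Hence
\begin{equation}\label{opk}
\Big|\sum_az_ak_a\Big|_\nu\le C\sqrt{K\Delta}\,|z|\qquad\text{for all }z\in\mathbb R^n .
\end{equation}
By \eqref{lin}, $X_a=K\Delta\mu\bar\ell+x_a+e_a$, where $x_a=I_1(k_a)$ and $e_a$ is $\theta$-measurable with $|e_a|\le CK\Delta\vartheta(t)$. Since $w\un_n=3\un_n$, \eqref{opk} gives
$$
\mathcal Q=(x+e,w(x+e))-\frac3n(x+e,\un_n)^2=(x,wx)+O_P(|e|^2+K\Delta).
$$
The resulting error on $\cX$ is $O_P(N\Delta\vartheta(t)^2+N\Delta/(Kt))=o_P(r)$.

By \eqref{prod}, $(x,wx)=I_2(F)+\int f\,dZ$, where $F=\sum_{a,a'}w_{aa'}k_a\otimes k_{a'}$ and $f(j,s)=F(j,s;j,s)$. Since $\sum_ak_a(j,s)\le c_j$, we have $0\le F(j,s;\cdot)\le Cc_j$. Hence $|f|_\nu^2+|F|_*^2\le CKt$.

\smallskip
{\bf Step 2.} We study $\int f\,dZ$. By \eqref{lin}, it equals its conditional mean up to $O_P(\sqrt{Kt})$. The function $f$ vanishes for $s>2t$, and $f(j,s)\le Cc_j\vartheta(t-s)$ for $s<0$. As $\vartheta$ is integrable, \eqref{lin} gives
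$$
\Et\int f\,dZ=\sum_j\mu\ell_j\int_{\mathbb R}f(j,s)ds+O(K).
$$
An interval of length $L$ and its translate by $u$ overlap on a length $(L-|u|)_+$. Applying this to each block and to each of the $n/2$ double blocks, we find
$$
\int_{\mathbb R}f(j,s)ds=t\iint\Upsilon\Big(\frac{u-u'}\Delta\Big)\pi_j(du)\pi_j(du'),\qquad\Upsilon(z)=(2-|z|)_+-(1-|z|)_+ .
$$
Now $0\le\Upsilon\le1$ and $\Upsilon=1$ on $[-1,1]$, so the double integral is $c_j^2+O(c_j\gamma\vartheta(\Delta))$. Consequently
$$
\frac N{K^2t}\int f\,dZ=\frac{\mu N}{K^2}\sum_jc_j^2\ell_j+O(\vartheta(\Delta))+o_P(r),
$$
and $\vartheta(\Delta)=o(r)$. By \eqref{eps}, we also have $(N/K)(\e-\mu\bar\ell)=o_P(r)$. So Lemma \ref{lim} yields
\begin{equation}\label{XI}
\cX=\mu(1+g)^3+\frac N{K^2t}I_2(F)+o_P(r).
\end{equation}

\smallskip
{\bf Step 3.} We simplify $F$. Put $k^0_a(j,s)=c_j\un_{J_a}(s)$ and $F_4=\sum_{a,a'}w_{aa'}k_a^0\otimes k_{a'}^0$. The function $\un_{J_a}(\cdot+u)-\un_{J_a}$ has $L^2$ norm at most $\sqrt{2u}$, so
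$$
|k_a-k_a^0|_\nu\le C\gamma\sqrt N\int_0^\infty\sqrt u\,\psi_*(u)du\le C\sqrt K .
$$
Let $\mathcal K,\mathcal K_0:\mathbb R^n\to L^2(\nu)$ be the linear maps with columns $k_a$ and $k^0_a$. Their operator norms are at most $C\sqrt{K\Delta}$, by \eqref{opk} and because the $J_a$ are disjoint. Their difference has Hilbert--Schmidt norm at most $C\sqrt{nK}$. Since $F-F_4$ is the kernel of $(\mathcal K-\mathcal K_0)w\mathcal K^*+\mathcal K_0w(\mathcal K-\mathcal K_0)^*$, we get $|F-F_4|_\nu\le CK\sqrt t$.

By Lemma \ref{ren}-(ii), $\dot h_s\to\mu(1+g)$ uniformly on $[t,2t]$. As $\sum w_{aa'}^2=5n$,
$$
2|F_4|_\nu^2\sim10\,t\Delta\,\mu^2(1+g)^2|\bc|^4\asymp K^2t\Delta .
$$
Lemma \ref{poi} and $\Delta\to\infty$ now give $I_2(F)=\tilde I_2(F_4)+o_P(K\sqrt{t\Delta})$. We set $G_4=\tilde I_2(F_4)/(\sqrt2|F_4|_\nu)$. The announced expansion follows from \eqref{XI} and Lemma \ref{lim}.

\smallskip
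{\bf Step 4.} Finally, we prove the joint convergence. Given $\theta$, $\tilde I_2(F_4)$ is a sum of $n/2$ independent centred variables, one for each double block. By the Poisson version of \eqref{prod}, each of them is a fixed quadratic form in two of the $\tilde I_1(k^0_a)$, minus two integrals $\int(k_a^0)^2d\tilde Z$. Every cumulant of $\tilde I_1(k^0_a)$ and of $\int(k_a^0)^2d\tilde Z$ is $O(K\Delta)$. So each summand has fourth moment $O((K\Delta)^4)$, and the fourth cumulant of $G_4$ is $O(1/n)$.

Next, $G_4$ is orthogonal to $G_2$, since their orders differ. The scalar product of $F_3$ and $F_4$ in $L^2(\nu\otimes\nu)$ is at most $CKn\Delta^2$. Hence
$$
|\Et[G_3G_4]|\le\frac{CKn\Delta^2}{\sqrt Kt\cdot K\sqrt{t\Delta}}=\frac C{\sqrt{Kn}}\to0 .
$$
We conclude by Theorem \ref{dvz}, as in Step 5 of the proof of Theorem \ref{var}.
\end{proof}

\section{The final result in the subcritical case}\label{s5}

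\begin{proof}[Proof of Theorem \ref{sub}]
Put $x_1=\mu(1+g)$, $x_2=\mu^2g^2(1-p)/p$ and $x_3=\mu(1+g)^3$. By \eqref{eps} and Lemma \ref{lim}, $\e=x_1+o_P(r)$.

With the notation of Section \ref{s3} for $T_0=t$ and $T=2t$, we have $\cV=Nt^{-2}(S^2-\bar\xi)$, $\bar\xi=t\e$ and $\eta\sim x_1t$. So Theorem \ref{var} gives
\begin{align*}
\cV&=\frac{1-p}p(\e-\mu)^2+\sqrt{\frac2K}\,\frac{N(v+\eta)}{t^2}\,G\\
&=x_2+\sqrt{\frac2K}\Big(x_2+\frac{x_1N}t\Big)(a_1G_1+a_2G_2+a_3G_3)+o_P(r).
\end{align*}
The function $\Phi$ is smooth near $(x_1,x_2,x_3)$, and at that point
$$
\Phi=p,\qquad\partial_2\Phi=-\frac{p^2}{\mu^2g^2},\qquad\partial_3\Phi=\frac{1-p}{\mu\Lambda(1+g)^4}.
$$
Recall that $1+g=1/(1-\Lambda p)$. Taylor's formula and Proposition \ref{third} give
\begin{align*}
\hat p-p={}&-\sqrt{\frac2K}\Big[p(1-p)+\frac{(1-\Lambda p)N}{\mu\Lambda^2t}\Big](a_1G_1+a_2G_2+a_3G_3)\\
&+\sqrt{10}\,\frac NK\sqrt{\frac\Delta t}\,\frac{1-p}\Lambda\Big[(1-\gamma)(1-\Lambda p)^3+\gamma(1-\Lambda p)\Big]G_4+o_P(r).
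\end{align*}
The coefficients of $G_1,\dots,G_4$ are deterministic, their squares sum to $\varsigma^2$, and $\varsigma\asymp r$. Since $(G_1,\dots,G_4)\tod\cN(0,I_4)$, the theorem follows.
\end{proof}

\section{Proof of the main result in the critical and supercritical cases}\label{s6}

\begin{proof}[Proof of Theorem \ref{sup}]
We apply Theorem \ref{var} with $T_0=0$ and $T=t$. By Lemma \ref{ren}-(ii) and \eqref{ord},
$$
\frac{1-p}p+\frac{Nh_t}{(h_t-\mu t)^2}\sim\frac{1-p}p+\frac{Nm_t}{(m_t-\mu t)^2}.
$$
Indeed, either $\dot h\sim\dot m$ on $[0,t]$, or the second terms of both sides tend to $0$. Consequently $\varsigma'\asymp K^{-1/2}(1+N/h_t)$, $\varsigma'\to0$, and
$$
\cU(\mu)=\frac{1-p}p+\frac{\varsigma'}{p^2}\,(G+o_P(1)).
$$
We have $\cU(x)=\cU(\mu)\,[1+(\mu-x)t/(\bar Z_t-\mu t)]^{-2}$ and $\bar Z_t-\mu t\asymp h_t$ in probability. So, whenever $|x-\mu|t/h_t\to0$ in probability,
\begin{equation}\label{Px}
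\cP(x)-p=-\varsigma'(G+o_P(1))+O_P(|x-\mu|\,t/h_t).
\end{equation}

For every $\theta$ and $s\le1$, \eqref{res} and the Cauchy--Schwarz inequality give
$$
0\le\Et\lambda^i_s-\mu\le\mu(R_1(s)-1)\le C\int_0^s\phi\le C\sqrt s .
$$
So the bias of $\check\mu$ is $O(K^{-1/4})$. As $\lambda^i\ge\mu$, this also bounds the drift part of $\check\mu-\mu$ in $L^1$. Its martingale part has variance $O(K^{-1/2})$. Thus $\check\mu-\mu=O_P(K^{-1/4})$, and (i) follows from \eqref{Px} because $h_t\ge\mu t$.

For (ii), it suffices to have $K^{1/4}t=o(N+h_t)$. This is assumed if $\Lambda p<1$. If $\Lambda p\ge1$ and $t\le N^{2/3}$, then $K^{1/4}t\le N^{11/12}$. If $\Lambda p\ge1$ and $t>N^{2/3}$, then $h_t/t\ge cN^{2/3}$ by Lemma \ref{ren}-(ii).

For (iii), it suffices to have $\sqrt K\,t=o(N+h_t)$ and $t=o(h_t)$. The second condition follows from \eqref{mt} and Lemma \ref{ren}-(ii). The first is clear if $t\le N^{1/3}$. Otherwise $h_t/t\ge N^{-1/3}h_{N^{1/3}}\sim N^{-1/3}m_{N^{1/3}}$, which exceeds any power of $N$ by \eqref{mt}.
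\end{proof}

\section{Proof of the lower bounds}\label{s7}

We compare a graph with a random thinning of it, rescaled so that the mean field is unchanged. The key point is that the data say very little about whether a given edge has been deleted.

In this section $m_t\le C_1N$, and we no longer restrict ourselves to $\Omega_N$. We have $t\le CN$ and $\dot m_s\le\mu+m_s\sup\kappa\le CN$ for $s\le t$. If $\int\kappa\ge1$, then $t\le C\sqrt N$ by \eqref{mt}. So Lemma \ref{ren}-(ii) gives $\dot h\asymp\dot m$ on $[0,t]$, on $\Omega_N$.

We fix $p_0>0$ and let $p_0\le p<p'\le1$. Since $\phi\le\kappa/p_0$ and $\rho\phi=(\rho/p)\kappa$, the constants of Lemmas \ref{mat}, \ref{ren} and \ref{int} can be chosen independent of such $p$. A quantity is called \emph{negligible} if it is $O(N^{-k})$ for every $k$.

\subsection{A thinned graph}
Put $\delta=1-p/p'$. Take independent arrays of i.i.d.\ variables $\theta'_{ij}\sim$ Bernoulli($p'$) and $\chi_{ij}\sim$ Bernoulli($\delta$). Then the $\theta_{ij}=\theta'_{ij}(1-\chi_{ij})$ are i.i.d.\ Bernoulli($p$). With $y_j(s)=\int_0^{s-}\kappa(s-u)dZ^j_u$, set
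$$
\lambda^i=\mu+\frac1{Np}\sum_j\theta_{ij}y_j,\qquad\lambda'^{\,i}=\mu+\frac1{Np'}\sum_j\theta'_{ij}y_j .
$$
Under $\PP$ the intensity of $Z$ is $\lambda$, and under $\PP'$ it is $\lambda'$. The laws of $Z$ are then $\PP_p$ and $\PP_{p'}$. Observe that $\lambda'^{\,i}\ge p_0\lambda^i$.

Let $\cG_s=\sigma(\theta',Z_u:u\le s)$ and $\pi_{ij}(s)=\PP(\chi_{ij}=1\,|\,\cG_s)$. By the innovation theorem \cite[Chapter II]{Br}, the intensity in a smaller filtration is obtained by conditioning. So the $(\cG_s)$-intensity $\hat\lambda$ of $Z$ under $\PP$ satisfies
\begin{equation}\label{inn}
\hat\lambda^i_s-\lambda'^{\,i}_s=\frac1{Np}\sum_j\theta'_{ij}\,y_j(s)\,(\delta-\pi_{ij}(s)).
\end{equation}
Let $\tau'=\inf\{s:\sum_jZ^j_s\ge N^3\}$. Before $\tau'$, all these intensities lie in $[\mu,CN^2]$.

\begin{lemma}\label{key}
The probability $\PP(\tau'\le t)$ is negligible and, for all $i$,
$$
\E\int_0^{t\wedge\tau'}\frac{(\hat\lambda^i_s-\lambda'^{\,i}_s)^2}{\lambda'^{\,i}_s}ds\le\frac{C\delta^2m_t^2}{N^2}+\frac C{N^2}.
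$$
\end{lemma}

\begin{proof}
{\bf Step 1.} We start with moment bounds. On $\Omega_N$, for $s\le t$ and all $k$,
\begin{equation}\label{mom}
\|y_j(s)\|_k\le C_k\dot m_s,\qquad\|1/\lambda^i_s\|_k\le C_k/\dot m_s,\qquad\|Z^j_t-\Et Z^j_t\|_k\le C_k\sqrt N .
\end{equation}
The first and third bounds follow from Lemma \ref{int} and \eqref{ros}. For the second, Lemma \ref{int} shows that $\{\lambda^i_s<\Et\lambda^i_s/2\}$ has negligible probability, while $1/\lambda^i_s\le1/\mu\le CN/\dot m_s$.

Since $\Et Z^j_t\le CN$ on $\Omega_N$, there is $C_2$ such that $\tau=\inf\{s:\max_jZ^j_s\ge C_2N\}$ is at most $t$ with negligible probability. As $\tau\le\tau'$, the first claim follows.

\smallskip
{\bf Step 2.} We now bound $\pi_{ij}(s)-\delta$. Let $\cG^{ij}_s$ be generated by $\cG_s$ and all the $\chi_{kl}$ with $(k,l)\neq(i,j)$. Let $\PP^0=\PP(\cdot\,|\,\chi_{ij}=0)$, so that $\PP^0\le\PP/p_0$. Deleting the edge multiplies the intensity of $Z^i$ by $1-a$, where $a=\theta'_{ij}y_j/(Np\lambda^i)\in[0,1)$ under $\PP^0$. The other intensities are unchanged as functions of $Z$. By \cite{J}, the density of $\PP(\cdot\,|\,\chi_{ij}=1)$ with respect to $\PP^0$ on $\cG_s^{ij}$ is
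$$
L_s=\exp\Big(\int_0^sa_u\lambda^i_udu\Big)\prod_{u\le s}\big(1-a_u(Z^i_u-Z^i_{u-})\big)=1-\int_0^sL_{u-}a_u\,dM^i_u .
$$
Since $\int_0^sa_u\lambda^i_udu\le CZ^j_s/N$, we have $L_{s\wedge\tau}\le C$. On $\Omega_N$, \eqref{mom} gives $\|a_u^2\lambda^i_u\|_2\le C\dot m_u/N^2$ and $\Et[a_u^4\lambda^i_u]\le C\dot m_u/N^4$. Splitting $dZ^i=\lambda^idu+dM^i$, we deduce that $\|\int_0^ta_u^2dZ^i_u\|_2\le Cm_t/N^2$. We use Burkholder's inequality on $\Omega_N$, and the bound $L_{s\wedge\tau}\le C$ on $\Omega_N^c$. This gives
$$
\E^0[(L_{s\wedge\tau}-1)^4]\le Cm_t^2/N^4\qquad\text{for }s\le t .
$$
On $\cG^{ij}_s$, the density of $\PP$ with respect to $\PP^0$ is $1-\delta+\delta L_s$, which is bounded on $\{s<\tau\}$. Bayes' formula gives
$$
\big|\PP(\chi_{ij}=1\,|\,\cG^{ij}_s)-\delta\big|=\frac{\delta(1-\delta)|L_s-1|}{1-\delta+\delta L_s}\le\delta|L_s-1| .
$$
As $\{s<\tau\}\in\cG_s\subset\cG^{ij}_s$, Jensen's inequality shows that
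\begin{equation}\label{post}
\E\big[\un_{\{s<\tau\}}(\pi_{ij}(s)-\delta)^4\big]^{1/4}\le C\delta\sqrt{m_t}/N .
\end{equation}

\smallskip
{\bf Step 3.} Divide \eqref{inn} by $(\lambda'^{\,i}_s)^{1/2}$. Use Minkowski's inequality for the sum over $j$, and H\"older's inequality with exponents $8,4,8$ for each term. By \eqref{mom} and \eqref{post},
$$
\E\Big[\un_{\Omega_N\cap\{s<\tau\}}\frac{(\hat\lambda^i_s-\lambda'^{\,i}_s)^2}{\lambda'^{\,i}_s}\Big]\le\frac{C\delta^2m_t\,\dot m_s}{N^2}.
$$
The complement of $\Omega_N\cap\{s<\tau\}$ has negligible probability, and the integrand is at most $CN^4$ before $\tau'$. It remains to integrate over $s\in[0,t]$.
\end{proof}

\subsection{Proof of Theorem \ref{low}}
We use the following consequence of the likelihood formula \cite{J}. Consider a multivariate point process under two laws which agree on the initial $\sigma$-field. Let $\alpha^k$ and $\alpha'^k$ be its intensities in the filtration generated by this $\sigma$-field and the process. Suppose they are bounded above and below until a bounded stopping time $S$. Then the relative entropy of the first stopped law with respect to the second is
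\begin{equation}\label{KL}
\E\sum_k\int_0^S\Big(\alpha^k\log\frac{\alpha^k}{\alpha'^k}-\alpha^k+\alpha'^k\Big)ds\le\E\sum_k\int_0^S\frac{(\alpha^k-\alpha'^k)^2}{\alpha'^k}ds .
\end{equation}

\begin{proof}[Proof of (ii)]
Take $p_0=p'/2$ and $\delta=c\sqrt N/m_t$ with $c\le1/2$. By \eqref{KL} and Lemma \ref{key}, the laws of $(\theta',Z)$ stopped at $t\wedge\tau'$ have relative entropy at most $Cc^2+C/N$. For $c$ small enough, Pinsker's inequality bounds their total variation distance by $1/4$.

Let $\mathcal E=\{|\tilde p-p|<(p'-p)/2\}$. Since $\PP(\tau'\le t)\to0$, we get $\PP(\mathcal E)\le\PP'(\mathcal E)+1/4+o(1)$. So $\PP(\mathcal E^c)+\PP'(\mathcal E)\ge3/4-o(1)$. On $\mathcal E$ we have $|\tilde p-p'|\ge(p'-p)/2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of (i)]
Passing to a subsequence, we may assume that $\sqrt Km_t\le C_1N$. We take $p'=1$, so that every $\lambda'^{\,i}$ equals $\lambda'=\mu+N^{-1}\sum_jy_j$. We enlarge the observation to
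$$
\mathcal D=\Big(Z^1,\dots,Z^K,\sum_{i>K}Z^i\Big),
$$
the last coordinate being absent if $K=N$. Both $\lambda'$ and $\tau'$ are functionals of $\mathcal D$. Under $\PP'$, the intensities of $\mathcal D$ in its own filtration are $\lambda',\dots,\lambda'$ and $(N-K)\lambda'$. Under $\PP$, they are obtained by conditioning. We bound the right-hand side of \eqref{KL} with $S=t\wedge\tau'$.

By Jensen's inequality and Lemma \ref{key}, the first $K$ coordinates contribute at most $CKm_t^2/N^2+o(1)$. By Jensen's inequality again, the last one contributes at most
\begin{equation}\label{last}
\E\int_0^{t\wedge\tau'}\frac{(u,y(s))^2}{p^2(N-K)\lambda'_s}ds,\qquad u=B^T(\un_N-\un_K),
\end{equation}
because $\sum_{i>K}(\lambda^i-\lambda')=p^{-1}(u,y)$. We split
$$
y(s)=(\kappa*\dot h)(s)\un_N+\big(\kappa*(\lambda-\dot h\un_N)\big)(s)+\int_0^{s-}\kappa(s-s')dM_{s'} .
$$
On $\Omega_N$, Lemma \ref{int} gives
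$$
\|(u,\lambda_s-\dot h_s\un_N)\|_4\le C|u|\dot h_s+\frac{C\dot h_s}{\sqrt N}\sum_j|u_j|\le C|u|\dot m_s .
$$
Using \eqref{ros} for the martingale part, we obtain $\|(u,y(s))\|_4\le C\dot m_s(|(u,\un_N)|+|u|)$. Now $|u|^2\le C(N-K)/N$ on $\Omega_N$, and $\E[(u,\un_N)^2]\le(N-K)/N$ by \eqref{bil}. Moreover $\|1/\lambda'_s\|_2\le C/\dot m_s$ on $\Omega_N$ by \eqref{mom}, and the contribution of $\Omega_N^c$ is negligible. By Cauchy--Schwarz, \eqref{last} is at most $Cm_t/N+o(1)$.

The relative entropy of $\PP_p$ with respect to $\PP_1$, for $\mathcal D$ stopped at $t\wedge\tau'$, is therefore at most a constant $C_3$ which does not depend on $p\in[p_0,1)$.

Suppose that $\tilde p$ is consistent on an interval, which we may take inside $[p_0,1)$ for a suitable $p_0$. Choose distinct points $p_1,\dots,p_L$ in it, with $L>2e^{C_3}$. For $\epsilon>0$ small, the events $\mathcal E_l=\{|\tilde p-p_l|<\epsilon,\ \tau'>t\}$ are disjoint and determined by the stopped process. Moreover $\PP_{p_l}(\mathcal E_l)\to1$. The data processing inequality gives
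$$
C_3\ge\PP_{p_l}(\mathcal E_l)\log\frac1{\PP_1(\mathcal E_l)}-\log2 .
$$
Hence $\liminf\PP_1(\mathcal E_l)\ge e^{-C_3}/2>1/L$ for each $l$, which is impossible for $L$ disjoint events.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{ren}]
(i) Write $k=x\phi$, $\psi=\psi_x$ and $R=R_x$, so that $\psi=k+k*\psi$. As $\psi$ is locally integrable and $k\in L^2$, $\psi$ is locally square integrable. Choose $L$ such that $\int(\phi-\min(\phi,L)\un_{[0,L]})\le1/2$. Put $k_1=\min(k,L)\un_{[0,L]}$ and $k_2=k-k_1$, so that $\int k_2\le1/2$.

Fix $s$ and let $\mathcal R(f)=(\int_0^sf(u)^2R(s-u)du)^{1/2}$. Since $R$ is nondecreasing, Minkowski's inequality gives $\mathcal R(k_2*\psi)\le\mathcal R(\psi)/2$. Hence
$$
\mathcal R(\psi)\le2\mathcal R(k)+2\mathcal R(k_1*\psi),\qquad\text{and}\quad\mathcal R(k)^2\le R(s)\int\phi^2 .
$$

Fix $u\le s$ and put $u_0=(u-L)_+$. On $(u_0,\infty)$, the function $\psi$ solves the renewal equation started at $u_0$ with forcing term
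$$
f(z)=k(z)+\int_0^{u_0}k(z-z')\psi(z')dz'\ge0 .
$$
Therefore $R(z)-R(u_0)=\int_{u_0}^zf(z')R(z-z')dz'$ for all $z\ge u_0$. Taking $z=u$ and then $z=s$, we find
$$
\int_{u_0}^u\psi\le R(L)\int_{u_0}^uf,\qquad R(s-u)\int_{u_0}^uf\le R(s).
$$
Since $(k_1*\psi)(u)\le L\int_{u_0}^u\psi$ and $R(L)\le R_1(L)$, this gives $(k_1*\psi)(u)R(s-u)\le CR(s)$. Thus
$$
\mathcal R(k_1*\psi)^2\le CR(s)\int_0^sk_1*\psi\le CR(s)^2 .
$$
As $R\ge1$, point (i) follows.

\smallskip
(ii) If $\Lambda p<1$, then $\sup_s|R_\rho(s)-R_p(s)|\le\sum_n|\rho^n-p^n|\Lambda^n\to0$, while $R_p\ge1$.

In general, choose $\beta$ such that $e\int_0^\infty e^{-\beta s}\phi(s)ds\le1/2$. Then $1\le R_x(s)\le2e^{\beta s}$ for $x\le e$. Since $R_x(s)$ is a power series in $x$ with nonnegative coefficients, the map $z\mapsto\log R_{e^z}(s)$ is convex and nondecreasing. It is therefore Lipschitz on $(-\infty,0]$, with constant $\log2+\beta s$. By Lemma \ref{mat},
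$$
|\log(\dot h_s/\dot m_s)|\le C(1+s)N^{-3/4},
$$
which tends to $0$ uniformly in $s\le N^{2/3}$.

Finally, $h_t/t$ and $m_t/t$ are nondecreasing in $t$. If $\Lambda p\ge1$, then \eqref{mt} and the above show that both are at least $cN^{2/3}$ at $t=N^{2/3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDHM} E. Bacry, S. Delattre, M. Hoffmann and J.-F. Muzy, \emph{Some limit theorems for Hawkes processes and application to financial statistics}, Stochastic Process. Appl. 123 (2013), 2475--2499.

\bibitem{Br} P. Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics}, Springer, 1981.

\bibitem{CLO} J. Chevallier, E. L\"ocherbach and G. Ost, \emph{Inferring the dependence graph density of binary graphical models in high dimension}, arXiv:2406.07066.

\bibitem{DF} S. Delattre and N. Fournier, \emph{Statistical inference versus mean field limit for Hawkes processes}, Electron. J. Stat. 10 (2016), 1223--1295.

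\bibitem{DFH} S. Delattre, N. Fournier and M. Hoffmann, \emph{Hawkes processes on large networks}, Ann. Appl. Probab. 26 (2016), 216--261.

\bibitem{DVZ} C. D\"obler, A. Vidotto and G. Zheng, \emph{Fourth moment theorems on the Poisson space in any dimension}, Electron. J. Probab. 23 (2018); arXiv:1707.01889.

\bibitem{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{H} A. G. Hawkes, \emph{Spectra of some self-exciting and mutually exciting point processes}, Biometrika 58 (1971), 83--90.

\bibitem{J} J. Jacod, \emph{Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales}, Z. Wahrsch. Verw. Gebiete 31 (1975), 235--253.

\bibitem{LB} J. Linkerh\"agner, M. Bortolasi, L. Baldassari, M. V. de Hoop and I. Dokmani\'c, \emph{On minimal observation time for recovering latent Hawkes networks}, arXiv:2605.08400.

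\bibitem{L1} C. Liu, \emph{Statistical inference for a partially observed interacting system of Hawkes processes}, Stochastic Process. Appl. 130 (2020), 5636--5694.

\bibitem{L2} C. Liu, \emph{Central limit theorem for a partially observed interacting system of Hawkes processes}, arXiv:1906.08080.

\bibitem{LXZ} C. Liu, L. Xu and A. Zhang, \emph{Central limit theorem for a partially observed interacting system of Hawkes processes I: subcritical case}, arXiv:2601.01189.

\bibitem{PR} D. N. Politis and J. P. Romano, \emph{Bias-corrected nonparametric spectral estimation}, J. Time Ser. Anal. 16 (1995), 67--103.

\bibitem{T} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.

\bibitem{V} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
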